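\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathbb{P}^{1}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\HC}{H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem*{hatton}{Theorem (Hatton)}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

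\title{A Short Proof of Hatton's Theorem on\\ Derivatives of Modular Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatton used modular points on an elliptic curve $E/\Q$, coming from a second curve $A/\Q$, to find elements of order $p^{n}$ in Selmer groups of $E$. We give a short proof of his theorem by writing down one derivative class and computing its order directly. No integral or modular representation theory is needed. For $p>3$, four of the six numbered hypotheses of the theorem can be dropped.
\end{abstract}

\section*{INTRODUCTION}

Let $E$ and $A$ be elliptic curves over $\Q$, let $N$ be the conductor of $E$, and let $\phi:X_{0}(N)\to E$ be a modular parametrisation. A cyclic subgroup $C\subset A$ of order $N$ gives a \emph{modular point} $\phi(A,C)$ on $E$. The points obtained in this way from curves isogenous to $A$ are the \emph{higher modular points}. They are defined over the fields $K_{m}$, where $K_{m}$ is the fixed field of those elements of $\Gal(\overline{\Q}/\Q)$ which act on $A[m]$ as scalars.

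Let $p$ be an odd prime with $p^{2}\nmid N$, and let $M$ be the prime-to-$p$ part of $N$. For $n\ge 0$ put
\[F=K_{M},\qquad F_{n}=K_{p^{n+1}M},\qquad G_{n}=\PGL_{2}(\Z/p^{n+1}\Z).\]
The action on $A[p^{n+1}]$ embeds $\Gal(F_{n}/F)$ in $G_{n}$. Choose a non-split Cartan subgroup $A_{n}\subset G_{n}$, and let $L_{n}\subset F_{n}$ be the fixed field of $A_{n}\cap\Gal(F_{n}/F)$.

The case $A=E$, of self-points, was studied by Delaunay and Wuthrich \cite{DW09} and by Wuthrich \cite{Wu09}, who applied Kolyvagin's derivatives \cite{Ko90} to bound Selmer groups over $L_{n}$ from below. Hatton treated general $A$ and obtained an element of order $p^{n}$. His main result \cite[Theorem 5.13]{Ha21} is the following.

\begin{hatton}
Let $p>3$. Suppose that $A$ has multiplicative reduction at $p$ with $\ord_{p}(\Delta_{A})=1$, and that:
\begin{enumerate}
\item $A$ is semistable;
\item the reduction of $E$ at $p$ is good, ordinary and non-anomalous, or non-split multiplicative, or split multiplicative with $p\nmid\ord_{p}(\Delta_{E})$;
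\item the cyclic $\Q$-isogenies of $A$ have degree prime to $N$;
\item the mod $p$ Galois representation of $A$ is surjective;
\item the mod $p$ Galois representation of $E$ is surjective;
\item $a_{\ell}(A)^{2}-4\ell$ is a square modulo $p$ for each prime $\ell\mid N$ at which $A$ has good reduction.
\end{enumerate}
Then $\Sel^{p^{n}}(E/L_{n})$ has an element of order $p^{n}$.
\end{hatton}

He deduces this from a version for all odd $p$ \cite[Theorem 5.1]{Ha21}, in which the first condition is weakened and the fourth is replaced by the assumption that $\Gal(F_{n}/F)=G_{n}$ for all $n$. Both versions are contained in the statement that we prove.

\begin{main}
Let $p$ be an odd prime at which $A$ has multiplicative reduction with $\ord_{p}(\Delta_{A})=1$, and let $n\ge0$. Suppose that:
\begin{enumerate}
\item[(a)] the reduction of $E$ at $p$ is good, or non-split multiplicative, or split multiplicative with $p\nmid\ord_{p}(\Delta_{E})$;
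\item[(b)] the mod $p$ Galois representation $\overline{\rho}$ of $E$ is surjective;
\item[(c)] if $p=3$, then $\Gal(F_{n}/F)=G_{n}$.
\end{enumerate}
Then $\Sel^{p^{n}}(E/L_{n})$ has an element of order $p^{n}$.
\end{main}

The proof in \cite{Ha21} goes through the structure of the saturated $\Z_{p}[G_{n}]$-lattice spanned by the higher modular points. It uses the classification of irreducible $\F_{p}[G_{n}]$-modules, the cohomology of Borel and Cartan subgroups, and an induction up the tower. It also needs a rank computation, integral Frobenius matrices, and the determination of a Galois image. We use none of these.

If $p\nmid N$, there is a modular point $P$ of infinite order over $F\subset L_{n}$, and this already proves the theorem. If $p\mid N$, we take the Kolyvagin derivative $R$ of one higher modular point. Its class has order $p^{n}$ provided that $R$ is not divisible by $p$. The main observation is that, for a unipotent element $u$ of the decomposition group at $p$, some power of $u-1$ sends $R$ to a non-zero multiple of $P$ modulo $p$. Since $P$ is not divisible by $p$, neither is $R$. The local conditions then follow from the trace relation, with no assumption at primes other than $p$.

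The points, their trace relations and the local study of $P$ in Sections \ref{s:points} and \ref{s:higher} come from \cite{DW09,Wu09,Ha21}, and we reprove what we need. Taking derivatives along $A_{n}$ is Wuthrich's idea, as is the first case of Proposition \ref{local}. The explicit cocycle is the one used for Heegner points, due to McCallum; see \cite[\S4]{Gr91}. The use of norm relations to control component groups is familiar from Euler systems; compare \cite[Appendix B]{Ru00}.

\section{PRELIMINARIES}

The hypotheses of the Main Theorem are in force throughout. There is nothing to prove for $n=0$, so we fix $n\ge1$. We write $G_{K}$ for the absolute Galois group of a field $K$, and $\Delta_{A},\Delta_{E}$ for the minimal discriminants. An embedding $\overline{\Q}\subset\overline{\Q}_{p}$ is fixed, so that $G_{\Q_{p}}\subset G_{\Q}$.

Let $\PR_{k}$ be the set of the $(p+1)p^{k}$ cyclic subgroups of $A$ of order $p^{k+1}$. By definition, $A_{n}$ arises by identifying $A[p^{n+1}]$ with $\mathcal{O}/p^{n+1}$, where $\mathcal{O}$ is the ring of integers of the unramified quadratic extension of $\Q_{p}$. It is the group $(\mathcal{O}/p^{n+1})^{\times}/(\Z/p^{n+1})^{\times}$, which is cyclic of order $(p+1)p^{n}$. The units of $\mathcal{O}/p^{n+1}$ are its elements of additive order $p^{n+1}$, so $A_{n}$ acts simply transitively on $\PR_{n}$.

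We use the following standard results.
\begin{enumerate}
\item[(F1)] An elliptic curve with non-integral $j$-invariant over a finite extension $K$ of $\Q_{\ell}$ has $\overline{K}$-points $\overline{K}^{\times}/q^{\Z}$, where $q\in K$ and $\ord(q)=-\ord(j)$. This identification is $G_{K}$-equivariant up to sign \cite[Chapter V]{Si94}. If instead $j$ is integral and $\ell\ne p$, then inertia acts on the $p$-adic Tate module through a finite group \cite[Theorem 2]{ST68}.
\item[(F2)] The standard model of $X_{0}(N)$ over $\Z_{p}$ is smooth along the cusp $\infty$. Its completion there is $\operatorname{Spf}\Z_{p}[[q]]$, and $q\ne0$ corresponds to $(\mathbb{G}_{m}/q^{\Z},\mu_{N})$ \cite[Chapters 8 and 10]{KM85}.
\item[(F3)] Let $f=\sum a_{i}q^{i}$ be the newform of $E$. As $p$ is odd and $p^{2}\nmid N$, the N\'eron differential of the optimal curve isogenous to $E$ pulls back to a $p$-adic unit times $f\,dq/q$ \cite[Corollary 4.1]{Ma78}. Differences of cusps are torsion in $J_{0}(N)$ \cite{Dr73}. If $p\mid N$, then $a_{p}=\pm1$, $a_{pi}=a_{p}a_{i}$ for all $i$, and $f|w_{p}=-a_{p}f$ \cite[Theorem 3]{AL70}.
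\item[(F4)] Let $K$ be a finite extension of $\Q_{\ell}$, and let $\Phi$ be the finite group of geometric components of the special fibre of the N\'eron model of $E/K$. Then reduction induces an isomorphism $\HC^{1}(K^{\nr}/K,E(K^{\nr}))\to\HC^{1}(K^{\nr}/K,\Phi)$ \cite[Proposition I.3.8]{Mi06}.
\item[(F5)] For $\ell$ prime, a non-trivial perfect subgroup of $\PGL_{2}(\F_{\ell})$ is simple. Indeed, by Dickson's list it is $\PSL_{2}(\F_{\ell})$ with $\ell\ge5$, or the alternating group on five letters \cite[\S2]{Se72}.
\end{enumerate}

The Main Theorem does not mention $\phi$, so we are free to choose it. Start with the optimal parametrisation sending $\infty$ to $O$. Compose it with a cyclic $\Q$-isogeny onto $E$, and then with multiplication by $\#E(\Q)_{\mathrm{tors}}$. Both maps have degree prime to $p$, because $E[p]$ is irreducible. By (F3), the resulting $\phi$ and the N\'eron differential $\omega$ of $E$ satisfy
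\begin{equation}\label{phi}
\phi^{*}\omega=c\,f\,\frac{dq}{q}\ \text{ with }\ord_{p}(c)=0,\qquad \phi(x)=O\ \text{ for every rational cusp }x.
\end{equation}

\section{MODULAR POINTS}\label{s:points}

By (F1) we identify $A(\overline{\Q}_{p})$ with $\overline{\Q}_{p}^{\times}/q_{A}^{\Z}$, where $\ord_{p}(q_{A})=1$. The sign in (F1) does not affect the action of $G_{\Q_{p}}$ on subgroups. Each $\mu_{m}$ is now a $G_{\Q_{p}}$-stable cyclic subgroup of $A$, and we put
\[P=\phi(A,\mu_{N})\in E(K_{N})\cap E(\Q_{p}).\]

\begin{proposition}\label{P}
The point $P$ has infinite order. If $p\mid N$, then $P\notin pE(F_{n})$.
\end{proposition}

To pass from $\Q_{p}$ to $F_{n}$ we need a lemma; compare \cite[Proposition 5.8]{Ha21}.

\begin{lemma}\label{torsion}
We have $E(F_{n})[p]=0$.
\end{lemma}

\begin{proof}
Suppose not. As $F_{n}/\Q$ is Galois and $E[p]$ is irreducible, $\overline{\rho}$ then factors through $\Gal(F_{n}/\Q)\subset\PGL_{2}(\Z/p^{n+1}M\Z)$.

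Let $p\ge5$, and take a minimal subgroup $G\subset\Gal(F_{n}/\Q)$ with $\overline{\rho}(G)=\SL_{2}(\F_{p})$. Since $\SL_{2}(\F_{p})$ is perfect, so is $G$. Hence $G$ has trivial image in the soluble factor $\PGL_{2}(\Z/2^{\ord_{2}(M)}\Z)$, and the kernel of $G\to\prod_{\ell\mid pM}\PGL_{2}(\F_{\ell})$ has odd order. By (F5), the image of $G$ in each $\PGL_{2}(\F_{\ell})$ is trivial or non-abelian simple. So $G$ has no composition factor of order $2$. But its quotient $\SL_{2}(\F_{p})$ has one.

Let $p=3$. The determinants of $A[3]$ and $E[3]$ are the same character, and by (c) it is non-trivial on $G_{F}$. Every proper normal subgroup of $\GL_{2}(\F_{3})$ lies in $\SL_{2}(\F_{3})$, so the normal subgroup $\overline{\rho}(G_{F})$ has order $48$. But $48$ does not divide $[F_{n}:F]=24\cdot27^{n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Let $t$ be the usual parameter of the formal group $\hat{E}$ over $\Z_{p}$, so that $\omega=(1+\cdots)\,dt$. By (F2) and the N\'eron mapping property, $\phi^{*}t\in q\Z_{p}[[q]]$. By \eqref{phi} its linear coefficient is the unit $c$. Substituting $q=q_{A}$ shows that $P\in\hat{E}(p\Z_{p})$ and $\ord_{p}(t(P))=1$. As $p$ is odd, the formal logarithm gives $\hat{E}(p\Z_{p})\cong p\Z_{p}$ and takes $P$ to a generator. In particular $P$ has infinite order.

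If $p\mid N$, the index of $\hat{E}(p\Z_{p})$ in $E(\Q_{p})$ is $p-a_{p}$ times the Tamagawa number. This is prime to $p$ by (a), so $P\notin pE(\Q_{p})$. Suppose that $P=pP'$ with $P'\in E(F_{n})$. For $g\in G_{\Q_{p}}$ we have $gP'-P'\in E(F_{n})[p]=0$. Thus $P'\in E(\Q_{p})$, a contradiction.
\end{proof}

\section{HIGHER MODULAR POINTS}\label{s:higher}

In this section $N=pM$. For $k\ge0$ and $D\in\PR_{k}$, set
\[y_{D}=\big(A/D,\ (A[p]+\mu_{M}+D)/D\big)\in X_{0}(N),\qquad Q_{D}=a_{p}^{k+1}\phi(y_{D}).\]
The groups $G_{F}$ and $G_{\Q_{p}}$ both preserve $\mu_{M}\subset A$. Hence
\begin{equation}\label{galois}
gQ_{D}=Q_{gD}\qquad\text{for }g\in G_{F}\text{ and for }g\in G_{\Q_{p}}.
\end{equation}
In particular $Q_{D}\in E(F_{k})$.

\begin{lemma}\label{trace}
For $D\in\PR_{k}$ and $k'\ge k$ we have
\[Q_{D}=\sum_{D'\in\PR_{k'},\ D'\supset D}Q_{D'}.\]
For every $k\ge0$ we also have
\[\sum_{D\in\PR_{k},\ D\not\supset\mu_{p}}Q_{D}=P\qquad\text{and}\qquad\sum_{D\in\PR_{k}}Q_{D}=0.\]
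\end{lemma}

\begin{proof}
Every non-cuspidal point $(J,C)$ of $X_{0}(N)$ satisfies
\begin{equation}\label{hecke}
\sum_{H}\phi\big(J/H,(C+H)/H\big)=a_{p}\,\phi(J,C),
\end{equation}
where $H$ runs over the subgroups of $J$ of order $p$ not contained in $C$. Indeed, over $\C$ we have $\phi(z)=c\sum_{r\ge1}(a_{r}/r)e^{2\pi irz}$ modulo periods, the left side is $\sum_{j=0}^{p-1}\phi((z+j)/p)$, and $a_{pr}=a_{p}a_{r}$.

For $(J,C)=y_{D}$, the subgroups $H$ are the $D'/D$ with $D\subset D'\in\PR_{k+1}$, and the corresponding points are the $y_{D'}$. This gives the first formula for $k'=k+1$, and so for all $k'$. It also reduces the other two formulas to $k=0$.

For $k=0$ the second formula is \eqref{hecke} at $(A,\mu_{N})$. Finally, $\phi\circ w_{p}+a_{p}\phi$ pulls $\omega$ back to zero, and it vanishes at $\infty$ by \eqref{phi}, so it vanishes everywhere. Since $y_{\mu_{p}}=w_{p}(A,\mu_{N})$, we get $Q_{\mu_{p}}=-P$. This gives the third formula.
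\end{proof}

\section{DERIVATIVES}

We keep the assumption $N=pM$ until the final proof. Put $m=(p+1)p^{n}$, and choose a generator $\sigma$ of $A_{n}$ and an element $D_{0}\in\PR_{n}$. Write $D_{i}=\sigma^{i}D_{0}$ and $Q_{i}=Q_{D_{i}}$, so that $D_{0},\dots,D_{m-1}$ are all the elements of $\PR_{n}$. The derivative is the point
\[R=\sum_{i=0}^{m-1}i\,Q_{i}\in E(F_{n}).\]

An element $g\in G_{L_{n}}$ acts on $\PR_{n}$ as $\sigma^{j}$ for a unique $0\le j<m$, and then $gQ_{i}=Q_{i+j}$. Put
\[\xi(g)=Q_{0}+\dots+Q_{j-1}.\]
By Lemma \ref{trace}, $Q_{0}+\dots+Q_{m-1}=0$. It follows that $\xi$ is a cocycle and that
\[(g-1)R=m\sum_{i=0}^{j-1}Q_{i}-j\sum_{i=0}^{m-1}Q_{i}=m\,\xi(g).\]
Choose $R'\in E(\overline{\Q})$ with $p^{n}R'=R$. Then the cocycle
\[g\longmapsto(g-1)R'-(p+1)\,\xi(g)\]
takes values in $E[p^{n}]$. Let $\kappa\in\HC^{1}(L_{n},E[p^{n}])$ be its class. The restriction of $\kappa$ to $F_{n}$ is the Kummer class of $R$, and the image of $\kappa$ in $\HC^{1}(L_{n},E)$ is the class of $-(p+1)\xi$.

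\begin{proposition}\label{order}
The class $\kappa$ has order $p^{n}$.
\end{proposition}

\begin{proof}
If $p^{n-1}\kappa=0$, then $p^{n-1}R\in p^{n}E(F_{n})$, and so $R\in pE(F_{n})$ by Lemma \ref{torsion}. We show that this is impossible.

For a function $h:\PR_{1}\to\F_{p}$, put
\[\theta(h)=\sum_{D\in\PR_{1}}h(D)\,Q_{D}\in E(F_{n})/pE(F_{n}).\]
By \eqref{galois}, $\theta$ commutes with $G_{\Q_{p}}$. The element $\sigma$ permutes $\PR_{1}$ in one cycle of length $p(p+1)$. Hence $h_{0}(D_{i}[p^{2}])=i\bmod p$ defines a function on $\PR_{1}$, which takes each value exactly $p+1$ times. By the first formula of Lemma \ref{trace}, $\theta(h_{0})$ is the class of $R$.

Let $\zeta\in\overline{\Q}_{p}$ be a primitive $p^{2}$-th root of unity, and let $\varpi^{p^{2}}=q_{A}$. As $\ord_{p}(q_{A})=1$, any $p$-th root of $q_{A}$ generates an extension of $\Q_{p}$ of degree $p$. This extension cannot contain $\mu_{p}$, so it is not Galois and does not lie in $\Q_{p}(\zeta)$. By Kummer theory there is therefore $u\in G_{\Q_{p}}$ with $u\zeta=\zeta$ and $u\varpi=\zeta\varpi$. The set $\PR_{1}$ is the disjoint union of
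\[Y=\{\langle\zeta^{x}\varpi\rangle:x\in\Z/p^{2}\Z\}\qquad\text{and}\qquad Z=\{\langle\zeta\varpi^{py}\rangle:y\in\Z/p\Z\},\]
and $Y$ consists of the subgroups not containing $\mu_{p}$. The element $u$ permutes $Y$ in one cycle of length $p^{2}$. It fixes each member of $Z$, because $u(\zeta\varpi^{py})\equiv(\zeta\varpi^{py})^{1+py}$ modulo $q_{A}^{\Z}$.

Since $p^{2}>p+1$, the function $h_{0}$ is not constant on $Y$, so $(u-1)h_{0}\ne0$. On the other hand $(u-1)^{p^{2}}h_{0}=(u^{p^{2}}-1)h_{0}=0$. Let $d\ge1$ be the largest integer with $(u-1)^{d}h_{0}\neq0$. This function vanishes on $Z$ and is fixed by $u$. So it is $b$ times the characteristic function of $Y$, for some $b\in\F_{p}^{\times}$. Applying $\theta$ and the second formula of Lemma \ref{trace}, we get
\[(u-1)^{d}R\equiv b\sum_{D\in Y}Q_{D}\equiv bP\pmod{pE(F_{n})}.\]
The right side is non-zero by Proposition \ref{P}. Hence $R\notin pE(F_{n})$.
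\end{proof}

\begin{proposition}\label{local}
The class $\kappa$ lies in $\Sel^{p^{n}}(E/L_{n})$.
\end{proposition}

\begin{proof}
Let $v$ be a place of $L_{n}$, and let $K$ be a completion of $L_{n}F_{0}$ above $v$. The image of $A_{n}$ in $G_{0}$ has order $p+1$, so $[K:L_{n,v}]$ divides $p+1$. As $\kappa$ is killed by $p^{n}$, restriction and corestriction reduce us to showing that the class of $\xi$ in $\HC^{1}(K,E)$ has order prime to $p$.

Let $V=T_{p}A\otimes\Q_{p}$, and let $\Gamma\subset\PGL_{2}(\Z_{p})$ be the projective image of $G_{K}$ acting on $T_{p}A$. Since $K\supset F_{0}$, the group $\Gamma$ lies in the kernel of reduction modulo $p$. As $p$ is odd, this kernel is a torsion-free pro-$p$ group.

\emph{Case 1: $\Gamma$ preserves a line in $V$.} Then $G_{K}$ fixes an element of $\PR_{n}$. It acts through $A_{n}$, which acts freely, so it acts trivially and $\xi$ vanishes on $G_{K}$. This case includes the infinite places, where $\Gamma$ is finite and hence trivial. By (F1) it also includes the places where $j(A)$ is not integral, and in particular those above $p$.

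\emph{Case 2: $\Gamma$ preserves no line in $V$.} Now $v$ is finite, $v\nmid p$, and $j(A)$ is integral at $v$. By (F1) the image of inertia in $\Gamma$ is finite, hence trivial. So all the points $Q_{D}$ lie in $E(K^{\nr})$, the cocycle $\xi$ factors through $\Gal(K^{\nr}/K)$, and $\Gamma$ is topologically generated by the image $\gamma$ of the Frobenius element $\Fr$.

A matrix representing $\gamma$ has no eigenvector in $V$, so it generates a quadratic field over $\Q_{p}$. No non-scalar element of this field has an eigenvector in $V$. As $\gamma$ has infinite order, no positive power of $\gamma$ preserves a line. The set of lines is the inverse limit of the finite sets $\PR_{k}$, so each positive power of $\gamma$ has no fixed point on $\PR_{k}$ once $k$ is large enough.

Let $\Phi$ be as in (F4), and write $\#\Phi=p^{r}e$ with $p\nmid e$. Choose $s\ge1$ such that $\Fr^{s}$ acts trivially on $\Phi$ and on $\PR_{n}$. Then choose $k\ge n$ such that $\gamma^{sp^{r}}$ has no fixed point on $\PR_{k}$. The lengths of the orbits of $\Fr^{s}$ on $\PR_{k}$ are powers of $p$ which do not divide $p^{r}$, so they are multiples of $p^{r}$. For $D\in\PR_{n}$, Lemma \ref{trace} gives
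\[Q_{D}=\sum_{D'\in\PR_{k},\ D'\supset D}Q_{D'}.\]
The sum runs over a union of such orbits, and by \eqref{galois} the image of $Q_{D'}$ in $\Phi$ is constant on each orbit. Hence $Q_{D}$ maps into $p^{r}\Phi$. So $e\xi$ maps to zero in $\Phi$, and by (F4) it is a coboundary on $G_{K}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $p\mid N$, then $\kappa$ is the required element, by Propositions \ref{order} and \ref{local}. If $p\nmid N$, then $K_{N}=F\subset L_{n}$, so $E(L_{n})$ has positive rank by Proposition \ref{P}. The subgroup $E(L_{n})/p^{n}E(L_{n})$ of $\Sel^{p^{n}}(E/L_{n})$ therefore has an element of order $p^{n}$.
\end{proof}

\section{EXAMPLES}

In the two examples below, $E$ has multiplicative reduction at $p$ with $\ord_{p}(\Delta_{E})=1$. The image of $\overline{\rho}$ then contains an element of order $p$, so $\overline{\rho}$ is surjective as soon as it is irreducible \cite[Proposition 15]{Se72}. The first example lies outside Hatton's hypotheses.

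\begin{example}
Take $p=11$ and
\[E:y^{2}=x^{3}+x^{2}+3x-1,\qquad A:y^{2}+y=x^{3}-x^{2},\]
with $\Delta_{E}=-2^{8}\cdot11$ and $\Delta_{A}=-11$. Since $a_{13}(E)^{2}-4\cdot13=-36$ is not a square modulo $11$, the representation $\overline{\rho}$ is irreducible. So $\Sel^{11^{n}}(E/L_{n})$ has an element of order $11^{n}$ for every $n$. Hatton's sixth condition fails, because $a_{2}(A)^{2}-8=-4$ is not a square modulo $11$.
\end{example}

The second example shows why we defined $L_{n}$ using $A_{n}\cap\Gal(F_{n}/F)$. When $\Gal(F_{n}/F)=G_{n}$, this is the field considered in \cite{Ha21}.

\begin{example}
Take $p=37$ and
\[E:y^{2}=x^{3}-x^{2}-5x+1,\qquad A:y^{2}+y=x^{3}-x,\]
with $\Delta_{E}=2^{8}\cdot37$ and $\Delta_{A}=37$. Here $a_{7}(E)^{2}-28=-19$ is not a square modulo $37$, while $a_{2}(A)^{2}-8=-4$ is a square. The curve $A$ is the semistable curve 37a1, whose mod $\ell$ representations are all surjective \cite[\S5.5]{Se72}. So all six of Hatton's conditions hold. However, $M$ is even, so $F$ contains $K_{2}=\Q(A[2])$ and hence $\sqrt{37}$. The mod $37$ cyclotomic character therefore takes square values on $G_{F}$, and $\Gal(F_{0}/F)\subset\PSL_{2}(\F_{37})$. Thus the equality $\Gal(F_{n}/F)=G_{n}$, asserted in Proposition 5.12 of the arXiv version of \cite{Ha21}, can fail. Our proof does not use it when $p>3$, and $\Sel^{37^{n}}(E/L_{n})$ has an element of order $37^{n}$ for every $n$.
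\end{example}

\end{document}
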